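\documentclass[onecolumn,12pt]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{array}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{Repair Locality with Multiple Erasure Tolerance:\\ A Short Proof of the Distance Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A coordinate of a storage code has $(r,\delta)_c$-locality when it can be rebuilt from any one of $\delta-1$ disjoint sets of at most $r$ other coordinates. Wang and Zhang bounded the minimum distance of linear $[n,k]$ codes whose information symbols have this property, and showed that their bound is attained for $n\ge k(r(\delta-1)+1)$.

We give a short proof of the bound. The coordinates are written in one list, fixed in advance, and the pivots of that list are counted. The proof needs no greedy choice of repair sets, no induction and no case distinction. The same count gives the bound when the repair sets are allowed to overlap. We also give a short proof of tightness, for the same lengths and field sizes.
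\end{abstract}

\section{Introduction}

A distributed storage system must rebuild failed nodes, and it should contact few other nodes when doing so. Gopalan et al.\ \cite{GHSY} measured this cost by the \emph{locality} $r$, the number of coordinates read in one repair. A single repair set is of no use once one of its own members has failed. Wang and Zhang \cite{WZ} therefore introduced $(r,\delta)_c$-locality, which asks for $\delta-1$ disjoint repair sets and is now also called availability. Their main theorem says that a linear $[n,k,d]_q$ code with information $(r,\delta)_c$-locality satisfies
\begin{equation}\label{bound}
n\ge d+k-1+\mu,\qquad
\mu=\left\lceil\frac{(k-1)(\delta-1)+1}{(r-1)(\delta-1)+1}\right\rceil-1 .
\end{equation}

The proof in \cite{WZ} grows a large set of rank $k-1$ by an algorithm. Each round selects a symbol outside the current span and tests whether all of its repair sets can be added. Most of the work concerns the last round, which may be incomplete. The next example suggests that neither the selection nor the test is needed.

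\begin{example}\label{ex}
Take the binary $[9,4,4]$ code of $3\times3$ arrays in which every row and every column has even weight. Number the coordinates as
$$\begin{matrix}1&2&3\\4&5&6\\7&8&9\end{matrix}$$
The row and the column through a coordinate give it two disjoint repair sets, so $r=2$ and $\delta=3$. Run through the information set $\{1,2,4,5\}$, writing down each symbol followed by its repair sets, and skip whatever has been written already. The result is
$$\mathbf{1},\quad(\mathbf{2},3),\quad(\mathbf{4},7),\quad(\mathbf{5},8),\quad(6),$$
where each bracket is what remains of one repair set. The bold entries are the \emph{pivots}, the symbols not determined by earlier ones. Every bracket ends in a non-pivot. Some nonzero codeword vanishes on all five entries before the last pivot, so $d\le 9-5$. This is exactly (\ref{bound}).
\end{example}

\subsection{Our Results}
We prove (\ref{bound}) for all parameters from the list of Example~\ref{ex}. Let $s=n-d-k+1$. At most $s$ brackets can end before the last pivot. It follows that at most $(s+1)(r-1)$ pivots lie inside brackets and at most $1+s/(\delta-1)$ lie outside them. There are $k$ pivots in all, and the resulting inequality is (\ref{bound}). Table~\ref{tab} compares this argument with earlier ones.

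\begin{table}[ht]
\centering
\caption{Proofs of the bound (\ref{bound})}\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
proof & locality assumed for & method & case distinction\\ \hline
\cite{WZ} & information symbols & greedy algorithm & two cases, one split again\\ \hline
\cite{WZ2} & all symbols & regenerating sets and induction & two cases, one split again\\ \hline
\cite{BT} & information symbols & greedy algorithm & two cases\\ \hline
this paper & information symbols & counting pivots in a fixed list & none\\ \hline
\end{tabular}
\end{table}

The count also shows that the repair sets need not be disjoint. It is enough that each information symbol remains locally repairable after any $\delta-2$ further erasures. Finally, we reprove the tightness theorem of \cite{WZ} by an elementary argument that treats all $n\ge k(r(\delta-1)+1)$ at once.

\subsection{Related Works}
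The idea of bounding $d$ by assembling repair sets into a set of deficient rank comes from \cite{GHSY}, which treats $\delta=2$. The greedy algorithm of \cite{WZ} was adapted to repair sets of unequal sizes by Bhadane and Thangaraj \cite{BT}. Huang et al.\ \cite{HYUS} construct sets of low rank to obtain bounds that depend on $q$, and Cai et al.\ \cite{CMST} generalize (\ref{bound}). Explicit optimal codes are given in \cite{BT,CMST}. Rawat et al.\ \cite{RPDV} state (\ref{bound}) for nonlinear codes too. Like \cite{WZ}, we consider only linear codes.

The closest earlier work is the second proof of Wang and Zhang \cite{WZ2}, written for all symbol locality. It bounds $d$ in terms of the smallest size of a ``nontrivial union'' of $x$ regenerating sets, and then estimates that size by induction on $x$. It ends with our inequality (\ref{count}), with an auxiliary parameter in place of $s$. What is new here is the direct derivation of that inequality. For $\delta=2$, other simple proofs appear in \cite{Hao} for all symbol locality and in \cite{DML} for disjoint repair groups.

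Looking at the last pivot is the familiar echelon-form proof of the Singleton bound. Orderings of the coordinates were used by Tamo and Barg \cite{TB}, who take a random ordering to bound the rate. Overlapping repair sets were considered by Pamies-Juarez et al.\ \cite{PHO} under the name local repair tolerance. The paper \cite{WZ2} adopts this notion and derives explicit distance bounds for three special cases of it. We have not seen (\ref{bound}) stated for the general notion.

\subsection{Organization}
The definitions and the proof of (\ref{bound}) are in Section~\ref{sec:bound}. Section~\ref{sec:tight} treats tightness, with one dimension count left to the Appendix. Section~\ref{sec:end} contains closing remarks.

\section{Definition and Lower Bound}\label{sec:bound}

Throughout, $\mathcal C$ is a linear $[n,k,d]_q$ code, $g_1,\dots,g_n\in\mathbb F_q^k$ are the columns of a generator matrix $G$, and $[n]=\{1,\dots,n\}$. The span and the rank of a set of coordinates are those of its columns. An information set consists of $k$ coordinates and has rank $k$. We fix integers $r\ge1$ and $\delta\ge2$, and write
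$$t=\delta-1 .$$

\begin{lemma}\label{lem}
A set of rank less than $k$ has at most $n-d$ elements.
\end{lemma}
\begin{IEEEproof}
Some $x\ne0$ is orthogonal to all of its columns. The nonzero codeword $x^{\top}G$ vanishes on the set and has weight at least $d$.
\end{IEEEproof}

\begin{definition}[\cite{WZ}]
A \emph{repair set} of the coordinate $i$ is a set $R\subseteq[n]\setminus\{i\}$ with $|R|\le r$ and $g_i\in\mathrm{span}(R)$. The code has \emph{information $(r,\delta)_c$-locality} if every $i$ in some information set $I$ has $t$ pairwise disjoint repair sets $R^{(i)}_1,\dots,R^{(i)}_t$.
\end{definition}

\begin{theorem}[Wang and Zhang {\cite[Theorem 1]{WZ}}]\label{thm:bound}
Every linear $[n,k,d]_q$ code with information $(r,\delta)_c$-locality satisfies (\ref{bound}).
\end{theorem}

\begin{IEEEproof}
Put $s=n-d-k+1$. We must show that $s\ge\mu$. Shrink each repair set $R$ of each $i\in I$ to a minimal one. Then $g_i$ is a combination of the columns of $R$ with all coefficients nonzero, so every column of $\{i\}\cup R$ is a combination of the others.

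For each $i\in I$ in turn, write down
$$i,\ R^{(i)}_1,\ \dots,\ R^{(i)}_t,$$
skipping every coordinate that is already on the list. Call $i$ a \emph{head} if it is written at the start of its own turn. Call the part of a repair set that gets written a \emph{block}, if it is nonempty. Call an entry a \emph{pivot} if its column is not in the span of the earlier entries. The list contains $I$, so it has exactly $k$ pivots. Let $p$ be the last one.

The entries before $p$ have rank $k-1$. By Lemma~\ref{lem} there are at most $k-1+s$ of them, so at most $s$ of them are non-pivots. The last entry of a block is a non-pivot, because the rest of its set $\{i\}\cup R$ precedes it. Hence
\begin{equation}\label{key}
\text{at most $s$ blocks end before $p$.}
\end{equation}

\emph{Pivots in blocks.} A block containing a pivot either ends before $p$ or contains $p$. By (\ref{key}) there are at most $s+1$ such blocks. Each ends in a non-pivot, so it holds at most $r-1$ pivots.

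\emph{Pivots among heads.} If a head $i$ is a pivot, then none of its repair sets lies entirely before $i$. These sets are disjoint, so $i$ is followed immediately by $t$ blocks. For every such head but the last, those $t$ blocks end before $p$. By (\ref{key}), at most $1+s/t$ heads are pivots.

Adding the two counts gives
\begin{equation}\label{count}
k\le(s+1)(r-1)+1+\frac st .
\end{equation}
This rearranges to $(k-1)t+1\le(s+1)\big((r-1)t+1\big)$. Since $s$ is an integer, $s\ge\mu$.
\end{IEEEproof}

Disjointness was used only to find $t$ non-pivots after a head that is a pivot. Tolerance of erasures is enough for that.

\begin{proposition}\label{prop:overlap}
Let $I$ be an information set of $\mathcal C$. Suppose that for every $i\in I$ and every $E\subseteq[n]\setminus\{i\}$ with $|E|\le\delta-2$, some repair set of $i$ is disjoint from $E$. Then (\ref{bound}) holds.
\end{proposition}

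\begin{IEEEproof}
Form the list as before, but use \emph{all} minimal repair sets of $i$ in the turn of $i$. There are still at most $s$ non-pivots before $p$, and the count of pivots in blocks is unchanged.

Let the head $i$ be a pivot, and let $E$ be the set of non-pivots written in its turn. A minimal repair set $R$ of $i$ does not lie entirely before $i$. So the member of $\{i\}\cup R$ that comes last on the list belongs to $R$ and is written in this turn. It is a non-pivot, since its column is a combination of the others. Thus $E$ meets every repair set of $i$, which forces $|E|\ge t$. For every such head but the last, $E$ lies before $p$. So at most $1+s/t$ heads are pivots, and (\ref{count}) follows.
\end{IEEEproof}

\section{Tightness of the Bound}\label{sec:tight}

The following statement contains Theorem 2 and Corollary 1 of \cite{WZ}. We use the same layout of repair sets as that paper. In place of its determinant polynomials and the Schwartz--Zippel lemma, we choose the rows of $G$ one at a time outside a union of subspaces. This is a standard device, used for example in network coding \cite{Jaggi}.

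\begin{theorem}\label{thm:tight}
Let $n\ge k(rt+1)$ and $q\ge1+\binom{n}{k+\mu}$. Then some linear $[n,k,d]_q$ code with information $(r,\delta)_c$-locality has equality in (\ref{bound}).
\end{theorem}

\begin{IEEEproof}
Choose in $[n]$ a set $I$ of size $k$ and sets $R^{(i)}_\xi$ of size $r$, for $i\in I$ and $\xi\in[t]$, so that all these sets are pairwise disjoint. Let $\mathcal A\subseteq\mathbb F_q^n$ be the space of solutions of
\begin{equation}\label{checks}
c_i=\sum_{j\in R^{(i)}_\xi}c_j\qquad(i\in I,\ \xi\in[t]).
\end{equation}
Let $\mathcal M$ consist of $I$ and all subsets of $[n]$ of size $k+\mu$, so that $|\mathcal M|\le q$. By Proposition~\ref{prop:dim} in the Appendix, the restriction $\mathcal A|_M$ has dimension at least $k$ for every $M\in\mathcal M$.

We choose $k$ words of $\mathcal A$ whose restrictions to each $M\in\mathcal M$ are linearly independent. Suppose that fewer than $k$ have been chosen. For each $M$, the words whose restriction to $M$ lies in the span of the chosen restrictions form a proper subspace of $\mathcal A$. These subspaces all contain $0$, so together they cover at most $1+q(|\mathcal A|/q-1)<|\mathcal A|$ words. Take any word outside them as the next one.

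Let $\mathcal C$ be spanned by the $k$ chosen words. Then $I$ is an information set, and (\ref{checks}) provides the repair sets. Any $k+\mu$ coordinates have rank $k$, so a nonzero codeword has at most $k+\mu-1$ zeros. Hence $d\ge n-k+1-\mu$, and Theorem~\ref{thm:bound} gives equality.
\end{IEEEproof}

\section{Conclusions}\label{sec:end}

The bound of Wang and Zhang is the sum of two counts of pivots in one list. The pivots inside repair sets account for the term $(s+1)(r-1)$ in (\ref{count}), and the remaining pivots account for $1+s/t$. Only the second count involves the erasure tolerance, and it does not require disjoint repair sets. Proposition~\ref{prop:overlap} and Theorem~\ref{thm:tight} together show that, for $n\ge k(rt+1)$ and large $q$, allowing the repair sets to overlap does not increase the best possible minimum distance.

\section*{Appendix}

\begin{proposition}\label{prop:dim}
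Let $\mathcal A$ be defined by (\ref{checks}). If $M=I$ or $|M|\ge k+\mu$, then $\dim\mathcal A|_M\ge k$.
\end{proposition}

\begin{IEEEproof}
Suppose that $M$ contains exactly $e$ of the sets $R^{(i)}_\xi$. Each of the other sets has a coordinate outside $M$, which occurs in only one equation of (\ref{checks}) and can be adjusted to satisfy it. So a vector on $M$ extends to a word of $\mathcal A$ as soon as the $e$ equations of the sets inside $M$ can be met. For $M=I$ we have $e=0$, and the dimension is $k$.

Now let $\dim\mathcal A|_M\le k-1$. We show that $|M|\le k-1+\mu$. Add to $M$ the coordinates of $I$ that are repaired by its $e$ sets. This changes neither the dimension nor $e$. There are at least $e/t$ such coordinates, so now $|M|\ge er+e/t$. The $e$ equations involve only coordinates of $M$, and every solution of them extends to $\mathcal A$. Therefore
$$k-1\ \ge\ \dim\mathcal A|_M\ \ge\ |M|-e\ \ge\ e\Big(r-1+\frac1t\Big).$$
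It follows that $e\le\big\lfloor\frac{(k-1)t}{(r-1)t+1}\big\rfloor=\mu$, and so $|M|\le k-1+e\le k-1+\mu$.
\end{IEEEproof}

\end{document}
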